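\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbp}{\mathbb P}
\newcommand{\cI}{\mathcal I}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\End}{End}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Remk}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the Ahn--Migliore theorem]{A Short Proof of the Ahn--Migliore Theorem on Hilbert Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ahn and Migliore proved that if the first difference of the Hilbert function of a projective scheme of dimension at most one has the same value $s\neq0$ in degrees $d$ and $d+1$, where $d$ exceeds the second reduction number, then the equations of degree at most $d$ generate the saturated, $d$-regular ideal of a curve of degree $s$. We prove this in any characteristic by constructing the coordinate ring of the curve directly. We present the original coordinate ring as a module over a polynomial ring in two variables, and delete the relations of degree greater than $d$. No initial ideals, persistence theorems or induction on hyperplane sections are needed. We then recover the consequences for the decomposition of the scheme and for points with the Uniform Position Property. In the last section the same construction gives the companion theorem for schemes with the Weak Lefschetz Property.
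\end{abstract}

\maketitle

\section{Introduction}

Two equal consecutive entries in the $h$-vector of a set of points often force many of the points to lie on a curve. In the plane this goes back to Davis \cite{D}. Bigatti, Geramita and Migliore \cite{BGM} treated higher projective spaces, when the common value $s$ occurs in degrees $d$ and $d+1$ with $d\geq s$. In that range the growth is maximal, and Gotzmann's persistence theorem is available.

Ahn and Migliore \cite{AM} replaced $d\geq s$ by a weaker condition on the second reduction number. Let $Y\subset\bbp^{n-1}$ be a closed subscheme of dimension at most one, with coordinate ring $R/I_Y$, and suppose that
\begin{equation}\label{condition}
\Delta H(Y,d)=\Delta H(Y,d+1)=s\neq0,\qquad d>r_2(R/I_Y).
\end{equation}
Their main theorem \cite[Theorem 4.2]{AM} states that $\langle (I_Y)_{\leq d}\rangle$ is then saturated and $d$-regular, and defines a one-dimensional scheme of degree $s$. (We use the numbering of the arXiv version. See \cite{Mi} for a survey.) The goal of this paper is a simpler proof.

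The argument in \cite{AM} takes place in characteristic zero. It uses the Borel fixed property of generic initial ideals, the theorems of Bayer--Stillman and Hoa--Trung comparing an ideal with its generic initial ideal, and Green's crystallization principle. The later treatment by sectional matrices \cite{BPT} also rests on generic initial ideals. One can instead appeal to the regularity criterion of \cite{BS}, which moves the work into the proof of that criterion (see Remark \ref{compare}). All of these start from the ideal $\langle (I_Y)_{\leq d}\rangle$, and must then control it in high degrees.

We start from a module whose resolution is known, and identify it afterwards. Over the polynomial ring in two general linear forms, $R/I_Y$ is the cokernel of an injective matrix. Condition \eqref{condition} says that the generators have degree at most $d-1$ and that no column has degree $d+1$. Delete the columns of degree greater than $d$. The matrix remains injective, so the depth, regularity and Hilbert function of the new cokernel can be read from it. The only thing to check is that the other variables act on this cokernel, and this is a count of degrees.

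Both ingredients have precedents. For points in $\bbp^2$, the degrees of the columns form the numerical character of Gruson and Peskine \cite{GP}, and Ellia and Peskine \cite{EP} showed that a gap in the character produces a curve (see also \cite[Proposition 4]{El}). Our proof carries their point of view to any codimension. The idea of producing a quotient of a polynomial ring by checking that candidate multiplication operators commute is familiar from Mourrain's criterion for border bases \cite{Mo}, and from the proof of the flat extension theorem by Laurent and Mourrain \cite{LM}.

Section \ref{prelim} lists the textbook facts that we use, and section \ref{main sect} contains the whole proof (Theorem \ref{main}). The remaining sections recover the results that accompany the theorem in \cite{AM}. Section \ref{decomp sect} describes the part of $Y$ lying on the curve, and section \ref{UPP sect} treats points with the Uniform Position Property (UPP). In section \ref{WLP sect} we use three linear forms instead of two, and obtain the theorem on second differences under the Weak Lefschetz Property (WLP).

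\section{Preliminaries}\label{prelim}

Throughout, $K$ is an infinite field of any characteristic and $R=K[x_1,\ldots,x_n]$ with $n\geq3$. Modules are graded and finitely generated. We write $H(M,t)=\dim_KM_t$ and $\Delta H(M,t)=H(M,t)-H(M,t-1)$. A closed subscheme $Y\subset\bbp^{n-1}$ has saturated ideal $I_Y$, ideal sheaf $\cI_Y$ and Hilbert function $H(Y,t)=H(R/I_Y,t)$. The ideal generated by the forms of degree at most $d$ in an ideal $I$ is denoted by $\langle I_{\leq d}\rangle$.

\begin{Def}[\cite{HT}, \cite{AM}]
Let $A=R/I$ and $m\geq\dim A$. The \emph{$m$-reduction number} $r_m(A)$ is the largest degree in which $A/(L_1,\ldots,L_m)A$ is nonzero, for general linear forms $L_1,\ldots,L_m$.
\end{Def}

We always choose coordinates with $L_i=x_i$. By Nakayama's lemma, $A$ is then a finite module over $K[x_1,\ldots,x_m]$, with minimal generators of degree at most $r_m(A)$.

A module over a polynomial ring is \emph{$d$-regular} if it has a free resolution whose $i$-th term is generated in degrees at most $d+i$, for all $i\geq0$. The least such $d$ is its regularity. For $d\geq1$, a proper ideal $I\subset R$ is $d$-regular exactly when $R/I$ is $(d-1)$-regular. It is saturated exactly when $\depth R/I\geq1$. For a nonzero module $M$ over a polynomial ring $S$ in $m$ variables, we have the Auslander--Buchsbaum formula $\pd_SM=m-\depth M$ and the descriptions by local cohomology
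\begin{equation}\label{lc}
\begin{aligned}
\depth M&=\min\{i: H^i_{S_+}(M)\neq0\},\\
\reg M&=\max\{i+t: H^i_{S_+}(M)_t\neq0\};
\end{aligned}
\end{equation}
see \cite[Chapter 4 and the appendices]{E}. The following consequence is standard.

\begin{Lem}\label{change}
Let $P=K[x_1,\ldots,x_m]\subset R$. A nonzero $R$-module $M$ that is finite over $P$ has the same depth, and the same regularity, over $P$ as over $R$.
\end{Lem}

\begin{proof}
The ring $R/\Ann M\subset\End_P(M)$ is finite over $P$, so $P_+$ and $R_+$ generate ideals with the same radical in it. Hence $H^i_{P_+}(M)\cong H^i_{R_+}(M)$ for all $i$, and \eqref{lc} applies.
\end{proof}

We will work with modules over $P=K[x_1,\ldots,x_m]$ that have a resolution
\begin{equation}\label{res}
0\longrightarrow\bigoplus_jP(-b_j)\stackrel{\varphi}{\longrightarrow}\bigoplus_{i=1}^pP(-a_i)\longrightarrow M\longrightarrow0.
\end{equation}
Since $\Delta^{m-1}H(P,t)$ is $1$ for $t\geq0$ and $0$ for $t<0$, such a module satisfies
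\begin{equation}\label{count}
\Delta^{m-1}H(M,t)=p-\#\{j:b_j\leq t\}\qquad\text{for }t\geq\max_i a_i.
\end{equation}

\section{The regularity of the truncated ideal}\label{main sect}

We first give a way to recognize $R/\langle I_{\leq d}\rangle$ among modules over a subring of $R$. Only the case $m=2$ is needed for the main theorem.

\begin{Prop}\label{lift}
Let $I\subset R$ be a proper homogeneous ideal, let $d\geq1$, and put $J=\langle I_{\leq d}\rangle$. Let $B$ be a module over $P=K[x_1,\ldots,x_m]$ with a resolution \eqref{res} in which all $a_i\leq d-1$ and all $b_j\leq d$. Suppose that there is a degree-preserving $P$-linear map $\pi:B\to R/I$ that is bijective in degrees at most $d+1$. Then $R/J\cong B$ as graded $P$-modules, $J$ is $d$-regular, and $\depth R/J\geq m-1$.
\end{Prop}

\begin{proof}
Let $e_1,\ldots,e_p$ be the generators of $B$ given by \eqref{res}. For $k>m$, let $T_ke_i$ be the element of $B_{a_i+1}$ that $\pi$ sends to $x_k\pi(e_i)$. If $\sum f_ie_i=0$ is one of the defining relations, of degree $b_j$, then $\sum f_iT_ke_i$ lies in $\ker\pi$ and has degree $b_j+1\leq d+1$, so it is zero. Thus $T_k$ extends to a $P$-linear endomorphism of $B$ of degree one, with $\pi T_k=x_k\pi$. Similarly, $(T_kT_l-T_lT_k)e_i$ lies in $\ker\pi$ and has degree $a_i+2\leq d+1$, so the $T_k$ commute. Letting $x_k$ act as $T_k$ therefore makes $B$ a graded $R$-module, and makes $\pi$ an $R$-linear map.

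Take $e\in B_0$ with $\pi(e)=1$, and consider the map $R\to B$, $f\mapsto fe$. In degrees at most $d+1$ it is identified by $\pi$ with the projection $R\to R/I$. Its image thus contains every $e_i$, so $B\cong R/J'$ for an ideal $J'$ that agrees with $I$ in degrees at most $d+1$.

The resolution of $B$ shows that $\reg B\leq d-1$ and $\depth B\geq m-1$ over $P$, and hence over $R$ by Lemma \ref{change}. So $J'$ is $d$-regular. In particular it is generated in degrees at most $d$, which gives $J'=J$.
\end{proof}

\begin{Thm}[Ahn--Migliore]\label{main}
Let $Y\subset\bbp^{n-1}$ be a nonempty closed subscheme of dimension at most one. Then $\Delta H(Y,t)\geq\Delta H(Y,t+1)$ for all $t\geq r_2(R/I_Y)$. If
\[
\Delta H(Y,d)=\Delta H(Y,d+1)=s\neq0
\]
for some $d>r_2(R/I_Y)$, then $J=\langle(I_Y)_{\leq d}\rangle$ is $d$-regular and is the saturated ideal of a one-dimensional scheme $V$ of degree $s$. Moreover, $J_{d+1}=(I_Y)_{d+1}$.
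\end{Thm}

\begin{proof}
Put $A=R/I_Y$ and $P=K[x_1,x_2]$. As $I_Y$ is saturated, $A$ has positive depth, so $\pd_PA\leq1$ by Lemma \ref{change} and the Auslander--Buchsbaum formula. The minimal resolution of $A$ over $P$ therefore has the form \eqref{res}, with all $a_i\leq r_2(A)$. By \eqref{count},
\[
\Delta H(Y,t)-\Delta H(Y,t+1)=\#\{j:b_j=t+1\}\qquad\text{for }t\geq r_2(A).
\]
This proves the first assertion. Under the hypothesis on $d$, it also shows that no $b_j$ equals $d+1$.

Restrict the injective map $\varphi$ to the summands with $b_j\leq d$, and let $B$ be the cokernel. The kernel of the natural surjection $B\to A$ is isomorphic to $\bigoplus_{b_j\geq d+2}P(-b_j)$, which vanishes in degrees at most $d+1$. By Proposition \ref{lift}, $J$ is saturated and $d$-regular, and $R/J\cong B$. In particular $J_{d+1}=(I_Y)_{d+1}$. Finally, \eqref{count} gives
\[
\Delta H(B,t)=p-\#\{j:b_j\leq d\}=\Delta H(Y,d)=s\qquad\text{for all }t\geq d,
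\]
so $J$ defines a scheme of dimension one and degree $s$.
\end{proof}

When $Y$ is zero-dimensional, $\Delta H(Y,-)$ is its $h$-vector, so this includes \cite[Corollary 4.3]{AM}.

\begin{Remk}
The proof does not need $x_1,x_2$ to be general. Any two independent linear forms with $(I_Y+(x_1,x_2))_d=R_d$ will do. It also shows that $I_Y/I_V$ is a free $K[x_1,x_2]$-module.
\end{Remk}

\begin{Remk}\label{compare}
By the criterion of Bayer and Stillman \cite[Theorem 1.10]{BS}, an ideal $J$ generated in degrees at most $d$ is $d$-regular if there are linear forms $h_1,\ldots,h_m$ with $(J,h_1,\ldots,h_m)_d=R_d$ and
\[
((J,h_1,\ldots,h_{i-1}):h_i)_d=(J,h_1,\ldots,h_{i-1})_d\qquad\text{for }1\leq i\leq m.
\]
These conditions follow easily from \eqref{condition}, with $m=2$. However, the passage from degree $d$ to all higher degrees then takes place inside the criterion, which is proved by induction on the linear forms, with an analysis of colon ideals and syzygies at each step. The saturation and the Hilbert polynomial of $J$ must be deduced afterwards. In the proof above, all three conclusions come from one resolution, which is exact because a restriction of an injective map is injective.
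\end{Remk}

\section{Application to the part of the scheme on the curve}\label{decomp sect}

In this section we assume \eqref{condition} and recover \cite[Corollary 4.8]{AM}. Let $V$ be as in Theorem \ref{main}, and let $C$ be its unmixed one-dimensional part, a curve of degree $s$. The sheaf $\cQ=\cI_C/\cI_V$ has finite support; put $\ell=h^0(\cQ)$. As in \cite{BGM} and \cite{AM}, the tool is the vanishing of cohomology that comes from regularity. We shorten the argument by first proving that $V=C\cup Y$ as schemes.

By \eqref{lc}, a saturated ideal $I_W$ is $d$-regular if and only if $H^i(\cI_W(t))=0$ for all $i\geq1$ and $t\geq d-i$. By Mumford's lemma it suffices to check $t=d-i$ (see \cite[Chapter 4]{E}).

\begin{Lem}\label{sub}
Let $W\subset V$ be a closed subscheme. If $C\subset W$, or if $h^1(\cI_W(d-1))=0$, then $I_W$ is $d$-regular.
\end{Lem}

\begin{proof}
For $i\geq1$, the first term of the exact sequence
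\[
H^i(\cI_V(d-i))\longrightarrow H^i(\cI_W(d-i))\longrightarrow H^i((\cI_W/\cI_V)(d-i))
\]
vanishes by Theorem \ref{main}. The last term vanishes for $i\geq2$, since $\dim V=1$. If $C\subset W$, then $\cI_W/\cI_V$ has finite support, and the last term vanishes for $i=1$ as well.
\end{proof}

\begin{Thm}\label{decomp}
Assume \eqref{condition}, and let $Y_1$ be the scheme-theoretic intersection $Y\cap C$.
\begin{enumerate}
\item[(a)] $I_C$ is $d$-regular, and $I_V=I_C\cap I_Y$.
\item[(b)] $H(Y_1,t)=H(Y,t)-\ell$ for $t\geq d-1$.
\item[(c)] $\langle(I_{Y_1})_{\leq d}\rangle=I_C$.
\item[(d)] $\Delta H(Y_1,t)$ equals $\Delta H(C,t)$ for $t\leq d+1$, and equals $\Delta H(Y,t)$ for $t\geq d$. It is non-increasing for $t\geq d$.
\end{enumerate}
If $Y$ is reduced, the following also hold.
\begin{enumerate}
\item[(e)] $Y$ is the disjoint union of $Y_1$, which is reduced, and the finite scheme $Y_2=Y\setminus C$, which has degree $\ell$.
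\item[(f)] If $h^1(\cI_{C_\red}(d-1))=0$, then $C$ and $V$ are reduced.
\end{enumerate}
\end{Thm}

\begin{proof}
Lemma \ref{sub} applies to $C$ and to $C\cup Y$. So $I_C\cap I_Y$ is generated by forms of degree at most $d$. These lie in $I_Y$, and hence in $I_V$. The reverse inclusion is clear, and (a) follows.

By (a) we have $\cI_{Y_1}/\cI_Y=(\cI_C+\cI_Y)/\cI_Y\cong\cQ$, which gives an exact sequence
\[
0\longrightarrow(I_Y)_t\longrightarrow(I_{Y_1})_t\longrightarrow H^0(\cQ(t)).
\]
For $t\geq d-1$ we have $H^1(\cI_V(t))=0$, so the subspace $(I_C)_t$ of the middle term already maps onto $H^0(\cQ(t))$. This proves (b), and shows that $(I_{Y_1})_t=(I_Y)_t+(I_C)_t$ in this range. Since $(I_Y)_{d+1}=(I_V)_{d+1}\subset I_C$, the ideals $I_{Y_1}$ and $I_C$ agree in degree $d+1$. Being saturated, they agree in all lower degrees. Now (c) follows from (a), and (d) follows from (b) and Theorem \ref{main}.

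Suppose that $Y$ is reduced. The set $Y_2\subset V\setminus C$ consists of finitely many closed points, so it is open and closed in $Y$. Its complement in $Y$ is reduced and supported on $C$, so it is a subscheme of $C_\red$ and equals $Y_1$. Then $\cQ\cong\cI_{Y_1}/\cI_Y\cong\mathcal O_{Y_2}$, which proves (e). Under the hypothesis of (f), Lemma \ref{sub} shows that $I_{C_\red}$ is generated in degrees at most $d$. It is contained in $I_{Y_1}$, and hence in $I_C$ by (c). So $C$ is reduced, and by (a) so is $V$.
\end{proof}

In \cite[Theorem 4.6]{AM}, conclusions of this kind are also stated under a different hypothesis: $Y$ is reduced, $\Delta H(Y,d)=s$, and $\langle(I_Y)_{\leq d}\rangle$ defines a curve of degree $s$, not necessarily unmixed. We have kept \eqref{condition} because that hypothesis does not suffice.

\begin{Ex}
Let $K$ be algebraically closed, and let $C\subset\bbp^3$ be a smooth complete intersection of two quartics. Choose three non-collinear points $p_1,p_2,p_3$ off $C$, lying on three different members $q_1,q_2,q_3$ of the pencil $(I_C)_4$. Put $Y=C\cup\{p_1,p_2,p_3\}$. Let $w$ define the plane through the points, and let $\lambda_i$ be a linear form that is nonzero at $p_i$ and vanishes at the other two points.

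No quartic contains $Y$. The forms $\lambda_iq_j$ with $j\neq i$ show that the points impose three conditions on the $8$-dimensional space $(I_C)_5$. Hence $\Delta H(Y,5)=51-35=16$. The quintics $wq_1,wq_2\in I_Y$ cut out $C$ away from the plane. In the plane and off $C$, at most one $q_i$ vanishes at any point, so there the quintics $\lambda_iq_i\in I_Y$ vanish simultaneously only at $p_1,p_2,p_3$. Thus $\langle(I_Y)_{\leq5}\rangle$ defines a curve of degree $16$ with unmixed part $C$, and the hypothesis holds with $d=5$. Here $Y_1=C$ and $|Y_2|=3$, yet $H(Y,4)-H(Y_1,4)=2$. So the formula $H(Y_1,d-1)=H(Y,d-1)-|Y_2|$ fails.
\end{Ex}

\section{Application to uniform position}\label{UPP sect}

A finite set of $K$-rational points has UPP if the Hilbert function of a subset depends only on its cardinality. In this case no point can lie off the curve. The following is \cite[Theorem 5.2]{AM}.

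\begin{Thm}
Let $Y\subset\bbp^{n-1}$ be a reduced finite set of points that has UPP and satisfies \eqref{condition}. Then $\langle(I_Y)_{\leq d}\rangle$ is the saturated ideal of an unmixed curve $C$ of degree $s$ containing $Y$, and $\Delta H(C,t)=\Delta H(Y,t)$ for $t\leq d+1$.
\end{Thm}

\begin{proof}
By Theorem \ref{decomp} it is enough to show that $Y_2$ is empty. We have $H(Y,d-1)=H(Y_1,d-1)+|Y_2|$, and each point imposes at most one condition. So if $Y_2$ contains a point, removing it from $Y$ lowers the Hilbert function in degree $d-1$. By UPP the same is then true of every point of $Y$. That is, for each point there is a form of degree $d-1$ vanishing on all the others but not on it. Hence $H(Y,d-1)=|Y|$ and $\Delta H(Y,d)=0$, contrary to \eqref{condition}.
\end{proof}

\begin{Remk}
Only subsets of $|Y|-1$ points were compared, so the Cayley--Bacharach property can replace UPP.
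\end{Remk}

\section{The role of the Weak Lefschetz Property}\label{WLP sect}

A zero-dimensional scheme with coordinate ring $A$ has WLP if, in general coordinates, the multiplication
\begin{equation}\label{mult}
x_2:(A/x_1A)_{t-1}\longrightarrow(A/x_1A)_t
\end{equation}
is injective or surjective for each $t$. We finish by deducing \cite[Theorem 6.7]{AM} from the case $m=3$ of Proposition \ref{lift}. Over three variables the minimal relations of $A$ are no longer independent, but WLP ensures that those of low degree are.

\begin{Thm}
Let $Z\subset\bbp^{n-1}$, $n>3$, be a zero-dimensional scheme with WLP. Suppose that
\[
\Delta^2H(Z,d)=\Delta^2H(Z,d+1)=s,\qquad r_3(R/I_Z)<d<r_2(R/I_Z).
\]
Then $J=\langle(I_Z)_{\leq d}\rangle$ is $d$-regular and is the saturated ideal of a two-dimensional scheme of degree $s$.
\end{Thm}

\begin{proof}
Put $A=R/I_Z$ and $\bar A=A/(x_1,x_2)A$, in general coordinates. Then $x_1$ is a nonzerodivisor on $A$. For $0\leq t\leq d+1$ we have $\bar A_t\neq0$, so \eqref{mult} is not surjective and must be injective. Hence $H(\bar A,t)=\Delta^2H(Z,t)$ for $t\leq d+1$, and $s>0$.

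Let $P=K[x_1,x_2,x_3]$, and write $A=F/N$ with $F$ a free $P$-module of rank $p$ generated in degrees at most $d-1$. We claim that
\begin{equation}\label{cap}
N\cap(x_1,x_2)F=(x_1,x_2)N\qquad\text{in degrees at most }d+1.
\end{equation}
Let $x_1u+x_2v\in N$ have such a degree. By the injectivity of \eqref{mult}, $v=x_1w+v'$ with $w\in F$ and $v'\in N$. Then $x_1(u+x_2w)\in N$, so $u+x_2w\in N$. As $x_1u+x_2v=x_1(u+x_2w)+x_2v'$, the claim follows.

The image $\bar N$ of $N$ in $\bar F=F/(x_1,x_2)F$ is free over the principal ideal domain $K[x_3]$, and $\bar F/\bar N=\bar A$. Choose a homogeneous basis of $\bar N$, with degrees $b_j$. By \eqref{count} with $m=1$, no $b_j$ equals $d+1$, and $p-\#\{j:b_j\leq d\}=s$. Lift the basis elements of degree at most $d$ to homogeneous elements of $N$, and let $N'$ be the submodule they generate. The lifts are independent over $P$, since their matrix has full column rank modulo $(x_1,x_2)$. By \eqref{cap} and Nakayama's lemma, $N'$ agrees with $N$ in degrees at most $d+1$.

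Proposition \ref{lift} now applies to $B=F/N'$. It shows that $J$ is saturated and $d$-regular, and that $R/J\cong B$. By \eqref{count} with $m=3$, we have $\Delta^2H(B,t)=s$ for all $t\geq d$, so $J$ defines a scheme of dimension two and degree $s$.
\end{proof}

\end{document}
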